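\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{A short proof of two bounds for the\\ domination game on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the domination game, Dominator and Staller build a dominating set of a graph $G$ one vertex at a time, and every chosen vertex has to dominate something new. Dominator wants the game to be short and Staller wants it to be long. Its length under optimal play, with Dominator moving first, is the game domination number $\gamma_g(G)$.

Bujt\'as proved that an isolate-free forest $G$ of order $n$ satisfies $\gamma_g(G)\le 5n/8$, and that $\gamma_g(G)\le 3n/5$ if no two leaves of $G$ are at distance~4. We give a short, self-contained proof of both theorems, including their Staller-start versions. They follow from one inequality that holds in every position of the game and is proved by examining a minimal counterexample.

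\bigskip
\noindent\textbf{AMS Subject Classification:} 05C57, 91A43, 05C69
\end{abstract}

\section{Introduction}

\subsection{Domination game}

The \emph{domination game} is due to Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}. Two players, Dominator and Staller, alternately play vertices of a graph $G$. A played vertex dominates itself and its neighbors, and a move is legal if it dominates at least one vertex that was undominated before. Play stops once every vertex is dominated. Dominator tries to minimize the number of moves, and Staller tries to maximize it. Under optimal play this number is denoted by $\gamma_g(G)$ if Dominator begins, and by $\gamma_g'(G)$ if Staller begins.

\subsection{Standard definitions}

For a set $D$ of vertices, $N[D]$ consists of the vertices of $D$ and their neighbors. A graph is \emph{isolate-free} if each of its vertices has a neighbor. A \emph{leaf} is a vertex of degree~1, and the neighbor of a leaf is a \emph{stem}. We never delete vertices or edges during the game, so these words always refer to the original graph.

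\subsection{Results on the domination game}

Much of the work on the game was motivated by the following statement, which has since been proved.

\begin{conjecture}[Kinnersley, West and Zamani \cite{KWZ}]\label{conj}
Every isolate-free forest $G$ of order $n$ satisfies $\gamma_g(G)\le 3n/5$ and $\gamma_g'(G)\le (3n+2)/5$.
\end{conjecture}

Its authors obtained the bound $\gamma_g(G)\le 7n/11$. The next step was taken by Bujt\'as \cite{B1}, whose two theorems are the subject of this note.

\begin{theorem}[\cite{B1}]\label{th1}
Let $G$ be an isolate-free forest on $n$ vertices with no two leaves at distance $4$. Then
$$\gamma_g(G)\le\frac{3n}{5}\quad\mbox{and}\quad\gamma_g'(G)\le\frac{3n+1}{5}.$$
\end{theorem}

\begin{theorem}[\cite{B1}]\label{th2}
Let $G$ be an isolate-free forest on $n$ vertices. Then
$$\gamma_g(G)\le\frac{5n}{8}\quad\mbox{and}\quad\gamma_g'(G)\le\frac{5n+2}{8}.$$
\end{theorem}

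The original proof follows a greedy strategy through four phases and takes thirteen lemmas. Later work reached stronger conclusions by longer arguments. Schmidt \cite{S}, building on the analysis in \cite{B1}, verified Conjecture~\ref{conj} for a larger class of forests. Marcus and Peleg \cite{MP} treated all forests by means of virtual vertices and box decompositions; they also describe a simplified version of their algorithm for the forests of Theorem~\ref{th1}. Bujt\'as \cite{B2} extended the bound $5n/8$ to all isolate-free graphs. Finally, Versteegen \cite{V} proved the bound $3n/5$ for all isolate-free graphs, using six colors and eleven phases.

Our contribution is a short proof of Theorems~\ref{th1} and~\ref{th2} that relies on none of these results. Several of its ingredients come from \cite{B1}: the coloring with values $3,2,0$, the facts in Lemmas~\ref{gain} and~\ref{structure}, the special role of paths of length~4 between leaves, and the idea of answering a 3-point move of Staller with a large gain. The values $5,4$ and the opening move in our proof of Theorem~\ref{th2} appear in the first phase of \cite{B2}.

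What we add is a term in the value of a position that counts disjoint paths of the troublesome kind. The resulting bound holds in \emph{every} position, so it can be proved by taking a minimal counterexample. Structural information is then needed in that one position only and does not have to be maintained as play continues. This removes the phases, as well as the bookkeeping of extra points and critical turns.

Section~\ref{sec2} fixes the notation and records two elementary lemmas. Section~\ref{sec3} proves the key inequality and derives both theorems from it, and Section~\ref{sec4} comments on its limits.

\section{Preliminaries}\label{sec2}

Fix an isolate-free forest $G$ on $n$ vertices. A \emph{position} is the set $D$ of vertices played so far. In this position a vertex is
\begin{itemize}
\item \emph{white} if it is not in $N[D]$;
\item \emph{blue} if it is in $N[D]$ and has a white neighbor;
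\item \emph{red} otherwise.
\end{itemize}
The legal moves are the white and the blue vertices, and a neighbor of a white vertex is never red. During the game, colors can change only forward in the order white, blue, red. A white vertex with no white neighbor is \emph{single}. Two adjacent white vertices with no other white neighbors form a \emph{pair}.

Let $w(D)$ and $b(D)$ be the numbers of white and blue vertices, and put
$$p(D)=3w(D)+2b(D).$$
The \emph{gain} of a move is the amount by which it lowers $p$. Let $g(D)$ be the number of moves that remain under optimal play if Dominator is next to move in $D$. Thus $\gamma_g(G)=g(\emptyset)$, and $g(D)\le w(D)$ since every move dominates a white vertex.

A path $x'xzyy'$ of $G$ is \emph{open} if its ends $x',y'$ are leaves and the stems $x,y$ are white. A leaf cannot be dominated unless its stem is, so $x'$ and $y'$ are white as well. The \emph{center} $z$ is white or blue. Let $c(D)$ be the largest number of pairwise vertex-disjoint open paths, and put
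$$f(D)=p(D)+c(D).$$
A path that is open after a move was open before it. Hence $c$ never increases, and each move lowers $f$ by at least its gain.

\begin{lemma}\label{gain}
The following hold in every position.
\begin{itemize}
\item[$(i)$] Playing a vertex with $k$ white neighbors gains at least $3+k$ if the vertex is white, and at least $2+k$ if it is blue. In particular, every move gains at least $3$.
\item[$(ii)$] If the only white neighbor $y$ of some blue vertex belongs to a pair, then playing $y$ gains at least $8$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The played vertex turns red and its white neighbors turn blue or red. If it is blue, then $k\ge1$. $(ii)$ The pair and the blue vertex turn red.
\end{proof}

\begin{lemma}\label{structure}
Consider a position in which no move gains $7$ or more.
\begin{itemize}
\item[$(i)$] Every white vertex is single or belongs to a pair.
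\item[$(ii)$] A blue vertex adjacent to a member of a pair has a second white neighbor.
\item[$(iii)$] A blue vertex adjacent to a single vertex has at most one other white neighbor, and such a neighbor belongs to a pair.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Otherwise the subgraph induced by the white vertices has a component $T$ of order at least~3. Take a vertex of degree~1 in the tree $T$ and play its neighbor in $T$. Both turn red and a third vertex of $T$ is dominated, which gains at least $3+3+1$.

$(ii)$ This follows from Lemma~\ref{gain}$(ii)$.

$(iii)$ Playing the blue vertex turns it and the single vertex red, which gains~5. Another single neighbor would add~3, and two other white neighbors would add at least~2.
\end{proof}

\section{Proof of the theorems}\label{sec3}

\subsection{The key inequality}

\begin{lemma}\label{key}
Every position $D$ satisfies $5g(D)\le f(D)$.
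\end{lemma}

\begin{proof}
Suppose that $D$ is a counterexample with $w(D)$ as small as possible. Clearly $w(D)>0$. If $X$ is any position with $w(X)\le w(D)$ in which some move gains $k$, then
\begin{equation}\label{eq}
5g(X)\le f(X)+7-k.
\end{equation}
Indeed, let Dominator make this move. If it ends the game, then $g(X)=1$ and $f(X)\ge k$, so (\ref{eq}) holds. Otherwise Staller's reply gains at least~3, and the minimality of $D$ gives $5g(X)\le 10+f(X)-k-3$.

Taking $X=D$, we see that no move gains 7 or more in $D$, so Lemma~\ref{structure} applies to $D$. Moreover, $D$ has a pair. If not, every white vertex would have a blue neighbor, and by Lemma~\ref{structure}$(iii)$ no two would share one. This would give $w(D)\le b(D)$ and $5g(D)\le 5w(D)\le p(D)$.

Choose a pair $\{u,u'\}$, with $u'$ a leaf if possible, and let Dominator play $u$. This gains at least~6 and leads to a position $D_1$ in which $u$ and $u'$ are red, while all other pairs and all single vertices are as in $D$. The game is not over, as otherwise $5g(D)=5<p(D)$. Let Staller's optimal reply $v$ lead to the position $D_2$. Since $g(D)\le 2+g(D_2)$, we reach a contradiction by showing that
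\begin{equation}\label{goal}
5g(D_2)\le f(D)-10.
\end{equation}

By minimality, $5g(D_2)\le f(D_2)$. So (\ref{goal}) holds if $v$ gains at least~4, and we may assume that $v$ gains exactly~3. Then $p(D_2)\le p(D)-9$, and just one point is missing. It is supplied by either of the following:
\begin{itemize}
\item[$(a)$] some move gains at least 8 in $D_2$, for then $5g(D_2)\le f(D_2)-1$ by~(\ref{eq});
\item[$(b)$] $c(D_2)<c(D)$.
\end{itemize}

\paragraph{Case 1.} The vertex $v$ is white in $D_1$.

As it gains only~3, $v$ is single and playing it changes no other color. Let $z$ be a neighbor of $v$. Then $z$ is blue in $D$, $D_1$ and $D_2$, so it has a neighbor $y$ that is white in $D_2$. By Lemma~\ref{structure}$(iii)$, the only white neighbors of $z$ in $D$ are $v$ and $y$, and $y$ belongs to a pair. This pair is still present in $D_2$, where $y$ is the only white neighbor of $z$. Lemma~\ref{gain}$(ii)$ gives~$(a)$.

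\paragraph{Case 2.} The vertex $v$ is blue in $D_1$, and hence also in $D$.

As it gains only~3, $v$ has exactly one white neighbor $y$ in $D_1$, and $y$ turns blue. So $y$ belongs to a pair $\{y,y'\}$ of $D_1$, and the two moves have dominated no new vertices other than $u$, $u'$ and $y$. By Lemma~\ref{structure}$(ii)$, $v$ has a second white neighbor in $D$, which must be $u$ or $u'$. Thus $S=\{u',u,v,y,y'\}$ induces a subtree of $G$.

Suppose first that $y'$ is not a leaf. Then it has a neighbor $z\notin S$, which is blue in $D$. By Lemma~\ref{structure}$(ii)$, $z$ has a neighbor $t\ne y'$ that is white in $D$. Since $G$ has no cycle, $t\notin S$, so $t$ is still white in $D_2$. Playing $z$ in $D_2$ turns $z$, $y'$ and $y$ red and dominates $t$. This gains at least $2+3+2+1=8$, which gives~$(a)$.

Suppose now that $y'$ is a leaf. Then $u'$ is a leaf by our choice, so $u'uvyy'$ is an open path in $D$. In $D_2$, the vertices $u',u,v,y'$ have no white neighbor, and $y$ is blue with only one white neighbor. But every vertex of an open path has a white neighbor, and a blue one has at least two. Hence $u'uvyy'$ is disjoint from all open paths of $D_2$, which gives~$(b)$.
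\end{proof}

\subsection{Finalizing the proofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
There are no open paths, so Lemma~\ref{key} says that $5g(D)\le p(D)$ in every position. For $D=\emptyset$ this is $5\gamma_g(G)\le 3n$. If Staller begins, she plays a white vertex with a white neighbor and gains at least~4. Therefore $5\gamma_g'(G)\le 5+(3n-4)=3n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $q(D)=5w(D)+4b(D)$. As in Lemma~\ref{gain}$(i)$, every move lowers $q$ by at least~5. We show by induction on $w(D)$ that $8g(D)\le q(D)$ in every position $D$.

If no open path has a white center, then each open path has four white vertices and one blue vertex. So $c(D)$ is at most both $w(D)/4$ and $b(D)$, and hence at most their average. Lemma~\ref{key} yields
$$5g(D)\le 3w(D)+2b(D)+\frac{w(D)}{8}+\frac{b(D)}{2}=\frac58\,q(D).$$

If some open path has a white center, Dominator plays one of its stems. The stem and its leaf turn red and the center is dominated, so $q$ drops by at least $5+5+1=11$. If this ends the game, then $8g(D)=8<q(D)$. Otherwise $q$ has dropped by at least~16 after Staller's reply, and the induction hypothesis gives $8g(D)\le 16+(q(D)-16)$.

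For $D=\emptyset$ we obtain $8\gamma_g(G)\le 5n$. If Staller begins, her first move lowers $q$ by at least $5+1$. Therefore $8\gamma_g'(G)\le 8+(5n-6)=5n+2$.
\end{proof}

\section{Concluding remarks}\label{sec4}

The term $c(D)$ cannot be omitted from Lemma~\ref{key}. Attach a new leaf to the center of a path on five vertices, and let $D$ consist of this leaf. Then $p(D)=14$, $c(D)=1$ and $g(D)=3$, so the lemma holds with equality.

The results of \cite{MP,V} show that this term is unnecessary in the starting position. Our argument does not recover that fact, and it would be interesting to know whether Conjecture~\ref{conj} has a comparably short proof.

\begin{thebibliography}{9}

\bibitem{BKR}
B. Bre\v{s}ar, S. Klav\v{z}ar and D.\,F. Rall, Domination game and an imagination strategy, \emph{SIAM J. Discrete Math.} 24 (2010), 979--991.

\bibitem{B1}
Cs. Bujt\'as, Domination game on forests, \emph{Discrete Math.} 338 (2015), 2220--2228; arXiv:1404.1382.

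\bibitem{B2}
Cs. Bujt\'as, General upper bound on the game domination number, \emph{Discrete Appl. Math.} 285 (2020), 530--538; arXiv:2002.00105.

\bibitem{KWZ}
W.\,B. Kinnersley, D.\,B. West and R. Zamani, Extremal problems for game domination number, \emph{SIAM J. Discrete Math.} 27 (2013), 2090--2107.

\bibitem{MP}
N. Marcus and D. Peleg, The domination game: proving the 3/5 conjecture on isolate-free forests, arXiv:1603.01181 (2016).

\bibitem{S}
S. Schmidt, The 3/5-conjecture for weakly $S(K_{1,3})$-free forests, \emph{Discrete Math.} 339 (2016), 2767--2774; arXiv:1507.02875.

\bibitem{V}
L. Versteegen, A proof of the 3/5-conjecture in the domination game, \emph{European J. Combin.} 122 (2024), 104034; arXiv:2212.04527.

\end{thebibliography}

\end{document}
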